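\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathfrak U}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\let\le=\leqslant
\let\ge=\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Parametric representation: a short proof]{A short proof of the parametric
representation of univalent self-maps with boundary fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

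\begin{document}

\begin{abstract}
Every univalent self-map of the unit disk that fixes the origin, with positive
derivative there, is produced by the Loewner--Kufarev equation. Gumenyuk proved the
analogous statement for univalent self-maps with a given finite set of boundary regular
fixed points, with or without a given Denjoy--Wolff point. We give a short proof of his
theorem in full generality. An explicit perturbation makes the map continuous in the
closed disk and moves its Denjoy--Wolff point into the open disk. For the perturbed map,
the evolution is obtained by erasing the boundary of the image according to a greedy
rule. Julia's inequality then allows us to remove the perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the results discussed here is the following classical theorem on the unit
disk $\D:=\{z\colon|z|<1\}$, which originates in Loewner's paper~\cite{Loewner};
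see \cite[Problem~3 on p.\,164]{Pom75}.

\begin{result}\label{TH_classical}
Let $\phi:\D\to\D$ be univalent, with $\phi(0)=0$ and $\phi'(0)>0$. Then $\phi$ is the
time-$T$ map, for some $T\ge0$, of an equation
$$
\frac{dw}{dt}=-w\,p(w,t),
$$
where $p$ is holomorphic in $w\in\D$ and measurable in $t\ge0$, with $\Re p>0$ and
$p(0,t)=1$.
\end{result}

Thus a semigroup of univalent maps, which has no linear structure, is described by a
convex set of vector fields. Loewner proposed to describe other semigroups in the same
way. For maps with one interior and one boundary fixed point this was done by
Goryainov~\cite{Gor15}, and for any finite number of boundary fixed points by
Gumenyuk~\cite{Gum1,Gum2}. These representations have since been used to find value
regions~\cite{GP} and to reprove the Cowen--Pommerenke inequalities~\cite{CDG}.

The difficulty is easy to locate. One has to enlarge $\phi(\D)$ continuously to~$\D$ in
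such a way that suitable Riemann maps of all intermediate domains fix the given points.
A Riemann map has only three real parameters, so the remaining conditions must be met by
the choice of the domains. If the Denjoy--Wolff point is on the unit circle, the angular
derivative there must in addition vary monotonically. We show that the first requirement
can be met by a greedy algorithm, and that the second needs no separate treatment.

\section{Main results}\label{S_results}

We keep the notation of~\cite{Gum2}; the terminology is recalled in
Section~\ref{S_prelim}. The symbol $\U$ stands for the semigroup of univalent self-maps
of~$\D$. For $F\subset\T$, a map $\phi\in\U$ belongs to $\U[F]$ if all points of $F$ are
boundary regular fixed points of~$\phi$. For $\tau\in\cD$, it belongs to $\U_\tau$ if
either $\phi=\id_\D$ or the Denjoy--Wolff point of $\phi$ is~$\tau$. When $\tau\notin F$,
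we write $\U_\tau[F]:=\U_\tau\cap\U[F]$. Our aim is a new proof of
\cite[Theorem~1]{Gum2}.

\begin{theorem}[Gumenyuk]\label{TH_main}
Let $F\subset\T$ be finite, let $\tau\in\cD\setminus F$, and let $\mathfrak S$ be either
$\U[F]$ or $\U_\tau[F]$. There is a convex cone $\mathcal M_{\mathfrak S}$ of Herglotz
vector fields such that, with $t\mapsto\varphi^G_{s,t}(z)$ denoting the solution of
\begin{equation}\label{EQ_ODE}
\frac{dw}{dt}=G(w,t),\quad t\ge s,\qquad w(s)=z\in\D,
\end{equation}
the following statements hold:
\begin{itemize}
\item[(i)] if $G\in\mathcal M_{\mathfrak S}$, then $G(\cdot,s)$ generates a one-parameter
semigroup contained in $\mathfrak S$ for a.e.\ $s\ge0$;
\item[(ii)] each $\phi\in\mathfrak S$ equals $\varphi^G_{0,1}$ for some
$G\in\mathcal M_{\mathfrak S}$;
\item[(iii)] if $G\in\mathcal M_{\mathfrak S}$, then $\varphi^G_{s,t}\in\mathfrak S$
whenever $0\le s\le t$.
\end{itemize}
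\end{theorem}

\begin{remark}\label{RM_cone}
We obtain the same cones as in~\cite{Gum2}. A Herglotz vector field $G$ belongs to
$\mathcal M_{\U[F]}$ if
\begin{itemize}
\item[(a)] for each $\sigma\in F$, the limit $\angle\lim_{z\to\sigma}G(z,t)/(z-\sigma)$
exists finitely for a.e.~$t$ and is a locally integrable function of $t\in[0,+\infty)$.
\end{itemize}
It belongs to $\mathcal M_{\U_\tau[F]}$ if, in addition,
\begin{itemize}
\item[(b)] for a.e.~$t$ we have $G(z,t)=(\tau-z)(1-\overline\tau z)p_t(z)$, with $p_t$
holomorphic and $\Re p_t\ge0$.
\end{itemize}
\end{remark}

As observed in~\cite{Gum1}, general Loewner theory reduces Theorem~\ref{TH_main} to an
embedding statement, in which all the work lies.

\begin{theorem}\label{TH_embed}
Let $F\subset\T$ be finite and let $\tau\in\cD\setminus F$. Each $\phi\in\U_\tau[F]$ is
the element $\varphi_{0,1}$ of an evolution family contained in $\U_\tau[F]$.
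\end{theorem}

The only earlier proof known to us occupies two papers: \cite{Gum1} covers the cases where
$\tau\in\D$ or $F$ has at most two points, and \cite{Gum2}, building on it, covers the
rest. From these papers we take the idea of giving each arc of $\T\setminus F$ its own
parameter and exploiting a monotonicity of the type of Loewner's Lemma. Erasing a boundary
curve is Loewner's own device, and working on several slits in alternation resembles the
bang-bang method of Roth and Schlei\ss inger~\cite{RS}.

The simplification comes from two steps.
\begin{itemize}
\item Lemma~\ref{LM_approx} reduces the problem to maps that have an interior fixed point
and are continuous in~$\cD$. This replaces the whole analysis of $\tau\in\T$
in~\cite{Gum2}, with its Aleksandrov--Clark measures, its boundary version of Loewner's
Lemma and its control of the derivative at~$\tau$. It also makes the intermediate domains
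explicit, so the construction of \cite[Lemma~5.5]{Gum1} is not needed.
\item Lemma~\ref{LM_stairs} chooses all the parameters at once. It replaces the recursive
solution of implicit equations, and it requires no strict monotonicity.
\end{itemize}

No result of \cite{Gum1,Gum2} is used below. Section~\ref{S_prelim} lists what we quote,
Section~\ref{S_lemmas} contains the lemmas, and Section~\ref{S_proofs} completes the
proofs. Theorem~\ref{TH_embed} depends only on the classical facts of
Sections~\ref{SS_Julia} and~\ref{SS_conformal} and, when $F=\emptyset$, on
Theorem~\ref{TH_classical}.

\section{Preliminaries}\label{S_prelim}

\subsection{Contact points and fixed points}\label{SS_Julia}
The set $\Hol(\D,\D)$ of holomorphic self-maps of $\D$ carries the topology of locally
uniform convergence, in which composition is continuous. We call $\sigma\in\T$ a
\emph{regular contact point} of $\varphi\in\Hol(\D,\D)$ if $\varphi$ has an angular limit
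$\varphi(\sigma)\in\T$ and a finite angular derivative $\varphi'(\sigma)$. If also
$\varphi(\sigma)=\sigma$, then $\sigma$ is a \emph{boundary regular fixed point}, and in
this case $\varphi'(\sigma)>0$. Put
$$
d_\sigma(z):=\frac{|1-\overline\sigma z|^2}{1-|z|^2},\qquad \sigma\in\cD,\ z\in\D.
$$
We use the theorems of Julia, Wolff, Carath\'eodory and Denjoy in the following form; see
\cite[Chapters~1.2 and~1.3]{Abate}.

\begin{result}\label{TH_Julia}
Let $\varphi,f\in\Hol(\D,\D)$, $\sigma,\eta\in\T$ and $A>0$.
\begin{itemize}
\item[(J1)] The point $\sigma$ is a regular contact point of $\varphi$ if and only if
$\liminf_{z\to\sigma}(1-|\varphi(z)|)/(1-|z|)<+\infty$.
\item[(J2)] The inequality $d_\eta\circ\varphi\le A\,d_\sigma$ holds in $\D$ if and only
if $\sigma$ is a regular contact point of $\varphi$ with $\varphi(\sigma)=\eta$ and
$|\varphi'(\sigma)|\le A$.
\item[(J3)] If $\sigma$ and $\eta=\varphi(\sigma)$ are regular contact points of
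$\varphi$ and $f$ respectively, then $(f\circ\varphi)(\sigma)=f(\eta)$ and
$(f\circ\varphi)'(\sigma)=f'(\eta)\varphi'(\sigma)$.
\item[(J4)] If $\varphi\ne\id_\D$, then exactly one $\tau\in\cD$ satisfies
$d_\tau\circ\varphi\le d_\tau$.
\end{itemize}
\end{result}

The point in (J4) is the \emph{Denjoy--Wolff point} of~$\varphi$. For $\tau\in\D$ the
inequality in (J4) is equivalent to $\varphi(\tau)=\tau$. For $\tau\in\T$ it says that
$\tau$ is a boundary regular fixed point with $\varphi'(\tau)\le1$. Consequently,
\begin{equation}\label{EQ_repel}
\varphi'(\sigma)>1\qquad\text{if }\varphi\in\U_\tau[F]\setminus\{\id_\D\}
\text{ and }\sigma\in F.
\end{equation}

\subsection{Conformal mappings}\label{SS_conformal}
We need three standard facts; see \cite[Theorems~1.8 and~2.6,
Proposition~4.15]{Pom92}. The length of an arc $J$ is denoted by~$|J|$.

\emph{Kernel Theorem.} Let $f_m$ and $f$ map $\D$ conformally onto domains
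$D_m,D\subset\D$, fixing $0$ with positive derivative. Suppose that each compact subset of
$D$ lies in $D_m$ for large $m$, and that each point of $\partial D$ is a limit of points
$w_m\notin D_m$. Then $f_m\to f$, and hence $f_m^{-1}\to f^{-1}$, locally uniformly.

\emph{Carath\'eodory's Extension Theorem.} A conformal map between Jordan domains extends
to a homeomorphism between their closures.

\emph{Loewner's Lemma.} Let $\varphi\in\Hol(\D,\D)$ and $\varphi(0)=0$. If $\varphi$
extends continuously to an open arc $J\subset\T$ and maps it homeomorphically onto an arc
$J'\subset\T$, then $|J|\le|J'|$.

\subsection{Generators, Herglotz vector fields and evolution families}
A holomorphic function $G:\D\to\C$ is an \emph{infinitesimal generator} if all solutions
of $dw/dt=G(w)$ starting in $\D$ exist in $\D$ for all $t\ge0$. The time-$t$ maps form the
\emph{one-parameter semigroup} generated by~$G$. Following~\cite{BCM}, we call
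$G:\D\times[0,+\infty)\to\C$ a \emph{Herglotz vector field} if it is measurable in~$t$, is
an infinitesimal generator for a.e.~$t$, and is bounded on each compact subset of $\D$ by
a locally integrable function of~$t$. An \emph{evolution family} is a family
$(\varphi_{s,t})_{0\le s\le t}\subset\Hol(\D,\D)$ such that
\begin{equation}\label{EQ_EF}
\varphi_{s,s}=\id_\D,\qquad \varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}
\quad(s\le u\le t),
\end{equation}
and such that for all $z\in\D$ and $T>0$ there is $k\in L^1[0,T]$ with
$|\varphi_{s,t}(z)-\varphi_{s,u}(z)|\le\int_u^tk(x)\,dx$ for $s\le u\le t\le T$.

The next theorem serves only to pass from Theorem~\ref{TH_embed} to
Theorem~\ref{TH_main}, as it does in \cite{Gum1,Gum2}.

\begin{result}\label{TH_dictionary}
Let $\tau\in\cD$, $\sigma\in\T$ and $F\subset\T$.
\begin{itemize}
\item[(1)] Infinitesimal generators form a convex cone
{\rm\cite[Corollary~1.4.15]{Abate}}.
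\item[(2)] The semigroup generated by $G$ lies in $\U_\tau$ if and only if
$G(z)=(\tau-z)(1-\overline\tau z)p(z)$ with $p$ holomorphic and $\Re p\ge0$
{\rm\cite{BP}}. It lies in $\U[\{\sigma\}]$ if and only if $G(z)/(z-\sigma)$ has a finite
angular limit at~$\sigma$ {\rm\cite[Theorem~1]{CDP}}.
\item[(3)] For each Herglotz vector field $G$, problem~\eqref{EQ_ODE} has a unique
solution, and $(\varphi^G_{s,t})$ is an evolution family contained in~$\U$. Every
evolution family arises in this way {\rm\cite[Theorem~1.1, Corollary~6.3]{BCM}}.
\item[(4)] We have $(\varphi^G_{s,t})\subset\U[F]$ if and only if $G$ satisfies
condition~{\rm(a)} of Remark~\ref{RM_cone} {\rm\cite[Theorem~1.1]{BCDG}}, and
$(\varphi^G_{s,t})\subset\U_\tau$ if and only if $G$ satisfies condition~{\rm(b)}
{\rm\cite[Theorem~6.7, Corollary~7.2]{BCM}}.
\end{itemize}
\end{result}

\section{Lemmas}\label{S_lemmas}

In this section $F=\{\sigma_1,\ldots,\sigma_n\}$, where $n\ge1$ and the points are
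numbered counter-clockwise. We shall measure time by the angular derivative at~$\sigma_1$.

\begin{definition}
A \emph{splitting} of $\phi\in\U_\tau[F]$ is a family
$(\varphi_{s,t})_{0\le s\le t\le1}\subset\U_\tau[F]$ that satisfies~\eqref{EQ_EF},
$\varphi_{0,1}=\phi$, and $\varphi_{s,t}'(\sigma_1)=\phi'(\sigma_1)^{t-s}$.
\end{definition}

No regularity in $s$ or $t$ is required; it will come from Lemma~\ref{LM_estimate}. We
begin with the factors of a map fixing the origin. The first half of the following lemma
is well known, cf.\ \cite[Lemma~2]{CDP}.

\begin{lemma}\label{LM_factors}
Let $\phi\in\U_0[\{\sigma\}]$, and let $\phi=f\circ\psi$ with $f,\psi\in\U_0$. Then
$\sigma$ and $\xi:=\psi(\sigma)$ are regular contact points of $\psi$ and $f$
respectively, and
\begin{equation}\label{EQ_product}
f(\xi)=\sigma,\qquad |f'(\xi)|\,|\psi'(\sigma)|=\phi'(\sigma).
\end{equation}
For fixed $\phi$, both $\psi(\sigma)$ and $|\psi'(\sigma)|$ depend continuously on the
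pair $(f,\psi)$.
\end{lemma}

\begin{proof}
Put $w:=\psi(r\sigma)$ for $0<r<1$. By the Schwarz Lemma, the quotients
$$
\frac{1-|w|}{1-r}\qquad\text{and}\qquad\frac{1-|f(w)|}{1-|w|}
$$
are at least~$1$. Their product is at most $|\sigma-\phi(r\sigma)|/(1-r)$, so both stay
bounded as $r\to1$. Apply (J1) to $\psi$ at $\sigma$, and then to $f$ at
$\xi=\lim_{r\to1}w$. Now (J3) gives~\eqref{EQ_product}. Both factors
in~\eqref{EQ_product} are at least~$1$, by (J2) at $z=0$.

Let $(f_m,\psi_m)\to(f,\psi)$ with $f_m\circ\psi_m=\phi$, and put $\xi_m:=\psi_m(\sigma)$.
Take any limit point $(\eta,A,B)$ of the bounded sequence
$\big(\xi_m,|\psi_m'(\sigma)|,|f_m'(\xi_m)|\big)$. Passing to the limit in (J2) we get
$d_\eta\circ\psi\le A\,d_\sigma$ and $d_\sigma\circ f\le B\,d_\eta$. Hence $\eta=\xi$,
$|\psi'(\sigma)|\le A$ and $|f'(\xi)|\le B$. Since $AB=\phi'(\sigma)$,
\eqref{EQ_product} forces $|\psi'(\sigma)|=A$.
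\end{proof}

Next comes the greedy rule. For $a,b\in[0,1]^n$, the notation $a\le b$ means that
$a_j\le b_j$ for all~$j$. We put $\zero:=(0,\ldots,0)$ and $\one:=(1,\ldots,1)$.

\begin{lemma}\label{LM_stairs}
Let $h=(h_1,\ldots,h_n):[0,1]^n\to\R^n$ be continuous, with $h_1+\ldots+h_n\equiv0$ and
$h(\zero)=h(\one)=0$. Suppose that $h_k(a)\le h_k(b)$ whenever $a\le b$ and $a_k=b_k$.
Then $h$ vanishes on some continuous path from $\zero$ to $\one$ with non-decreasing
coordinates.
\end{lemma}

\begin{proof}
Let $a\ne\one$. If $a_k=1$, then $h_k(a)\le h_k(\one)=0$. Since the components of $h(a)$
add up to zero, there is an index $j$ with $a_j<1$ and $h_j(a)\ge0$.

Fix a positive integer $N$. Start at $\zero$ and, at each step, increase such a coordinate
$a_j$ by $1/N$. After $nN$ steps this polygonal path reaches~$\one$. Let $\varepsilon_N$
be the largest oscillation of a component of $h$ on a segment of length $1/N$. During a
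step in direction $j$ we have $h_j\ge-\varepsilon_N$, and the other components do not
decrease. By induction, $h_k\ge-\varepsilon_N$ on the whole path for every~$k$.

Parametrized by $a_1+\ldots+a_n\in[0,n]$, these paths are $1$-Lipschitz, so a subsequence
converges uniformly as $N\to\infty$. On the limit path the $h_k$ are non-negative and have
sum zero. Hence they vanish.
\end{proof}

We can now split the maps that are continuous up to the boundary and have an interior
fixed point.

\begin{lemma}\label{LM_erase}
If $\tau\in\D$ and $\phi\in\U_\tau[F]$ extends continuously to~$\cD$, then $\phi$ has a
splitting.
\end{lemma}

\begin{proof}
After conjugation by an automorphism, $\tau=0$. Write $\sigma_j=e^{i\theta_j}$ with
$\theta_1<\ldots<\theta_n<\theta_{n+1}:=\theta_1+2\pi$, so that $\sigma_{n+1}=\sigma_1$.
Put $\Omega:=\phi(\D)$ and note that $\phi(\T)=\partial\Omega$.

\smallskip\noindent\emph{Step 1: erasing the boundary.}
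For $a\in[0,1]^n$ let
\begin{gather*}
\gamma_j(a_j):=\big\{\phi(e^{i\theta})\colon
\theta_j\le\theta\le a_j\theta_j+(1-a_j)\theta_{j+1}\big\},\\
E_a:=\T\cup\gamma_1(a_1)\cup\ldots\cup\gamma_n(a_n).
\end{gather*}
The compact set $E_a$ misses~$\Omega$, and it is connected because
$\sigma_j\in\gamma_j(a_j)$. Hence the component $D_a$ of $\D\setminus E_a$ containing
$\Omega$ is simply connected. It increases with $a$, from $D_\zero=\Omega$ to $D_\one=\D$.
Let $f_a$ map $\D$ conformally onto $D_a$, with $f_a(0)=0$ and $f_a'(0)>0$, and put
$\psi_a:=f_a^{-1}\circ\phi$. Then $\psi_\zero$ is a rotation and $\psi_\one=\phi$.

As $b\to a$, we have $E_b\to E_a$ in the Hausdorff metric. Therefore each compact
connected subset of $D_a$ containing $0$ eventually lies in~$D_b$, and each point of
$\partial D_a\subset E_a$ is a limit of points of~$E_b$. By the Kernel Theorem,
$(f_a,\psi_a)$ is continuous in~$a$. By Lemma~\ref{LM_factors}, so are
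$$
\xi_j(a):=\psi_a(\sigma_j)\in\T\qquad\text{and}\qquad|\psi_a'(\sigma_1)|.
$$
The points $\xi_1(a),\ldots,\xi_n(a)$ are distinct, because $f_a(\xi_j(a))=\sigma_j$.

\smallskip\noindent\emph{Step 2: there is a continuous path from $\zero$ to $\one$, with
non-decreasing coordinates, on which $\xi_j(a)/\sigma_j$ does not depend on~$j$.}
This is trivial for $n=1$, so let $n\ge2$.

The radii $[0,\sigma_j)$ cut $\D$ into the sectors
$\Delta_j:=\{re^{i\theta}\colon0<r<1,\ \theta_j<\theta<\theta_{j+1}\}$. The images of
these radii under $\psi_a$ are simple arcs that meet only at~$0$, leave it in the same
cyclic order, and land at the distinct points~$\xi_j(a)$. So they cut $\D$ into $n$ Jordan
domains $S_j(a)\supset\psi_a(\Delta_j)$. The boundary of $S_j(a)$ consists of two of these
arcs with their endpoints, which we call its sides, and of the open arc $J_j(a)\subset\T$
running counter-clockwise from $\xi_j(a)$ to $\xi_{j+1}(a)$. Write $S_j:=S_j(\one)$ for
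the domains cut out by the $\phi$-images of the radii.

The connected set $f_a(S_j(a))$ avoids the $\phi$-images of the radii and contains
$\phi(\Delta_j)$, so it lies in~$S_j$. As this holds for all $j$, we get
$f_a(S_k(a))=D_a\cap S_k$ for every~$k$. This set is connected, and it is open and closed
in $S_k\setminus E_a$. Thus it is the component of $S_k\setminus E_a$ containing
$\phi(\Delta_k)$. For $j\ne k$, the set $\gamma_j(a_j)\subset\overline{S_j}$ misses~$S_k$.
It follows that \emph{$f_a(S_k(a))$ depends only on~$a_k$.}

Now let $a\le b$ and $a_k=b_k$. Then $\varphi:=f_b^{-1}\circ f_a\in\U_0$ maps $S_k(a)$
onto $S_k(b)$, and it extends to a homeomorphism of their closures. Since
$\varphi\circ\psi_a=\psi_b$, sides go onto sides, and so $J_k(a)$ goes onto $J_k(b)$. Near
each point of $J_k(a)$ the domain $S_k(a)$ coincides with~$\D$. Hence Loewner's Lemma
applies and gives $|J_k(a)|\le|J_k(b)|$. Since also $\sum_k|J_k(a)|=2\pi$, the functions
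$$
h_k(a):=|J_k(a)|-(\theta_{k+1}-\theta_k)
$$
satisfy the hypotheses of Lemma~\ref{LM_stairs}, which supplies the path.

\smallskip\noindent\emph{Step 3: normalization.}
Along the path, $|\psi_a'(\sigma_1)|$ varies continuously from $1$ to
$\lambda:=\phi'(\sigma_1)\ge1$. For $0\le t<1$ let $a(t)$ be the first point of the path
where it equals $\lambda^t$, and let $a(1):=\one$. Then $a(0)=\zero$, and $a(s)\le a(t)$
for $s\le t$. Denote the common value of $\xi_j(a(t))/\sigma_j$ by~$\kappa_t$ and put
$$
g_t(z):=f_{a(t)}(\kappa_tz),\qquad\varphi_{s,t}:=g_t^{-1}\circ g_s\in\U_0.
$$
Clearly \eqref{EQ_EF} holds. Also $g_0=\phi$ and $g_1=\id_\D$, so $\varphi_{0,1}=\phi$.
The map $\varphi_{0,t}=\psi_{a(t)}/\kappa_t$ belongs to $\U_0[F]$, and
$\varphi_{0,t}'(\sigma_1)=\lambda^t$. Lemma~\ref{LM_factors}, applied to
$\varphi_{0,t}=\varphi_{s,t}\circ\varphi_{0,s}$, shows that $\varphi_{s,t}\in\U_0[F]$ and
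$\varphi_{s,t}'(\sigma_1)=\lambda^{t-s}$.
\end{proof}

The maps just treated approximate all the others, wherever the Denjoy--Wolff point may be.

\begin{lemma}\label{LM_approx}
Let $\tau\in\cD\setminus F$ and $\phi\in\U_\tau[F]\setminus\{\id_\D\}$. There are points
$\tau_m\in\D$ and maps $\phi_m\in\U_{\tau_m}[F]$, continuous in~$\cD$, such that
$\phi_m\to\phi$, $\tau_m\to\tau$, and $\phi_m'(\sigma)\to\phi'(\sigma)$ for all
$\sigma\in F$.
\end{lemma}

\begin{proof}
The function $P(z):=\sum_{\sigma\in F}(1-\overline\sigma z)^{-1}$ has $\Re P\ge1/2$ in
$\cD\setminus F$. So $p:=1/P$ is holomorphic in a neighbourhood of $\cD$, with simple
zeros at the points of~$F$. Using the principal square root, put
$$
q:=\frac1{P+\sqrt P}=\frac p{1+\sqrt p},\qquad
\chi_m(z):=ze^{-q(z)/m},\qquad\phi_m:=\phi\circ\chi_m.
$$
Both $q$ and $q'=p'\,(1+\frac12\sqrt p)/(1+\sqrt p)^2$ are continuous in~$\cD$. Moreover,
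$q=0$ on~$F$, and
\begin{equation}\label{EQ_Req}
\Re q=|q|^2\Re\big(P+\sqrt P\big)\ge|q|^2\sqrt{|P|/2}>0\qquad\text{in }\cD\setminus F.
\end{equation}
Thus $\chi_m$ fixes each point of $F$ and maps $\cD\setminus F$ into~$\D$. Furthermore,
$\chi_m'\to1$ uniformly in~$\cD$. Discarding finitely many $m$, we have $\Re\chi_m'>0$, so
that $\chi_m$ is univalent and belongs to $\U_0[F]$. Hence $\phi_m\in\U[F]$,
$\phi_m\to\phi$, and $\phi_m'(\sigma)=\phi'(\sigma)\chi_m'(\sigma)\to\phi'(\sigma)$ for
$\sigma\in F$.

The map $\phi_m$ is continuous in $\cD\setminus F$ and sends this set into~$\D$. Fix $m$
and let $z\to\sigma\in F$ within $\cD\setminus F$. Then $|q(z)|$ and $1/|P(z)|$ are
comparable to $|z-\sigma|$, so \eqref{EQ_Req} gives
$1-|\chi_m(z)|^2\ge c\,|z-\sigma|^{3/2}$ with some $c>0$. On the other hand,
$|\chi_m(z)-\sigma|=O(|z-\sigma|)$. By~(J2),
$$
|\phi_m(z)-\sigma|^2\le d_\sigma(\phi_m(z))\le\phi'(\sigma)\,d_\sigma(\chi_m(z))
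=O\big(|z-\sigma|^{1/2}\big).
$$
Therefore $\phi_m$ is continuous in~$\cD$.

The only boundary fixed points of $\phi_m$ are the points $\sigma\in F$, and
$\phi_m'(\sigma)\ge\phi'(\sigma)>1$ by~\eqref{EQ_repel}. So the Denjoy--Wolff point
$\tau_m$ of $\phi_m$ lies in~$\D$. Since $d_{\tau_m}\circ\phi_m\le d_{\tau_m}$, any limit
point $\eta$ of $(\tau_m)$ satisfies $d_\eta\circ\phi\le d_\eta$, and $\eta=\tau$ by~(J4).
(This continuity of the Denjoy--Wolff point is due to Heins~\cite{Heins}.)
\end{proof}

The last lemma gives both compactness and regularity in time. That an angular derivative
controls the regularity in time was shown in \cite{Gor13} for $\tau\in\D$ and in
\cite[Section~4]{Gum1} in general. As in the latter paper, we subtract the linear part of
the map in a half-plane.

\begin{lemma}\label{LM_estimate}
Let $\sigma\in\T$, $\delta>0$, $A\ge1$, and let $K\subset\D$ be compact. There are a
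compact set $K'\subset\D$ and a constant $C$ such that
$$
\varphi(K)\subset K'\qquad\text{and}\qquad
\max_{z\in K}|\varphi(z)-z|\le C\log\varphi'(\sigma)
$$
for all $\tau\in\cD$ with $|\tau-\sigma|\ge\delta$ and all
$\varphi\in\U_\tau[\{\sigma\}]$ with $\varphi'(\sigma)\le A$.
\end{lemma}

\begin{proof}
We may assume that $\varphi\ne\id_\D$, so that $\lambda:=\varphi'(\sigma)>1$. The function
$H(z):=(\sigma+z)/(\sigma-z)$ maps $\D$ onto the right half-plane, and $\Re H=1/d_\sigma$.
Put $\Phi:=H\circ\varphi\circ H^{-1}$ and $c:=H(\tau)$; then $|c|\le2/\delta$. By (J2),
$\Re\Phi(\zeta)\ge\lambda^{-1}\Re\zeta$, that is,
$$
\Phi(\zeta)=\lambda^{-1}\zeta+(1-\lambda^{-1})\,Q(\zeta)\qquad\text{with }\Re Q\ge0.
$$
From $\Phi(c)=c$ we get $Q(c)=c$. If $\tau\in\T$, these are angular limits, and
$\Phi'(c)\le1$ gives $Q'(c)\le1$. The Schwarz--Pick Lemma if $\tau\in\D$, and (J2) if
$\tau\in\T$, now yield
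$$
|Q(\zeta)-c|^2\le\frac{|\zeta-c|^2}{\Re\zeta}\,\Re Q(\zeta);
$$
for constant $Q$ this is trivial. The left side is quadratic in $Q(\zeta)$ and the right
side is linear, so $|Q|$ has a bound on $H(K)$ depending only on $\sigma$, $\delta$
and~$K$. Thus on $H(K)$ the function $\Phi$ is uniformly bounded and satisfies
$\Re\Phi(\zeta)\ge A^{-1}\Re\zeta$, which provides~$K'$. Finally, $|(H^{-1})'|\le2$ in the
half-plane, so for $\zeta=H(z)$ we have
$$
|\varphi(z)-z|\le2|\Phi(\zeta)-\zeta|=2(1-\lambda^{-1})\,|Q(\zeta)-\zeta|.
$$
It remains to note that $1-\lambda^{-1}\le\log\lambda$.
\end{proof}

\section{Proof of main results}\label{S_proofs}

\subsection{Proof of Theorem~\ref{TH_embed}}
It is enough to find a family $(\varphi_{s,t})_{0\le s\le t\le1}$ in $\U_\tau[F]$ that
satisfies \eqref{EQ_EF}, $\varphi_{0,1}=\phi$, and the following condition:
\begin{itemize}
\item[(L)] for each compact $K\subset\D$, the sets $\varphi_{s,t}(K)$ lie in one compact
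subset of~$\D$, and $|\varphi_{s,t}-\varphi_{s,u}|\le C_K(t-u)$ on $K$ whenever
$s\le u\le t$.
\end{itemize}
Indeed, the maps $\varphi_{\min\{s,1\},\min\{t,1\}}$ then form the required evolution
family.

\smallskip\noindent\emph{Case $F\ne\emptyset$.}
We show that $\phi$ has a splitting and that every splitting satisfies~(L). Put
$\lambda:=\phi'(\sigma_1)$. For $\phi=\id_\D$ the constant family is a splitting.
Otherwise take $\phi_m$ and $\tau_m$ from Lemma~\ref{LM_approx}, and let
$(\varphi^m_{s,t})$ be a splitting of $\phi_m$, given by Lemma~\ref{LM_erase}. Since
$\phi_m=\varphi^m_{t,1}\circ\varphi^m_{s,t}\circ\varphi^m_{0,s}$, it follows from (J3)
and~\eqref{EQ_repel} that $(\varphi^m_{s,t})'(\sigma)\le\phi_m'(\sigma)$ for
$\sigma\in F$. Hence
\begin{equation}\label{EQ_closed}
\begin{gathered}
d_{\tau_m}\circ\varphi^m_{s,t}\le d_{\tau_m},\qquad
d_{\sigma_1}\circ\varphi^m_{s,t}\le\phi_m'(\sigma_1)^{t-s}\,d_{\sigma_1},\\
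d_\sigma\circ\varphi^m_{s,t}\le\phi_m'(\sigma)\,d_\sigma\quad\text{for all }\sigma\in F.
\end{gathered}
\end{equation}

The points $\tau_m$ stay away from $\sigma_1$, and the numbers $\phi_m'(\sigma_1)$ are
bounded. By Lemma~\ref{LM_estimate}, all the points $\varphi^m_{s,t}(0)$ lie in one
compact set $K'\subset\D$. The set
$\{\varphi\in\Hol(\D,\D)\colon\varphi(0)\in K'\}$ is compact by Montel's Theorem. By
Tychonoff's Theorem, there is a subnet along which
$\varphi^m_{s,t}\to\varphi_{s,t}\in\Hol(\D,\D)$ for all $s\le t$ simultaneously. The limit
family satisfies \eqref{EQ_EF}, $\varphi_{0,1}=\phi$, and \eqref{EQ_closed} with the index
$m$ removed.

By (J2), each $\varphi_{s,t}$ has boundary regular fixed points at all points of~$F$. In
particular it is not constant, so it is univalent by Hurwitz's Theorem, and it belongs to
$\U_\tau[F]$ by~(J4). Moreover, $\varphi_{s,t}'(\sigma_1)\le\lambda^{t-s}$ for all
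$s\le t$. Equality must hold, because
$\phi=\varphi_{t,1}\circ\varphi_{s,t}\circ\varphi_{0,s}$. Thus $(\varphi_{s,t})$ is a
splitting of~$\phi$.

To check (L) for a splitting, let $K\subset\D$ be compact. By Lemma~\ref{LM_estimate}, all
the sets $\varphi_{s,u}(K)$ lie in a compact set $K_1\subset\D$. Applying the same lemma
to $K_1$, we obtain for $z\in K$ and $w:=\varphi_{s,u}(z)$
$$
|\varphi_{s,t}(z)-\varphi_{s,u}(z)|=|\varphi_{u,t}(w)-w|\le C\,(t-u)\log\lambda.
$$

\smallskip\noindent\emph{Case $F=\emptyset$.}
We write $\phi=M_1\circ\psi$, where $(M_t)$ is a one-parameter group of automorphisms of
$\D$ fixing~$\tau$, and embed $\psi=\psi_{0,1}$ in a family $(\psi_{s,t})\subset\U$
satisfying \eqref{EQ_EF} and~(L). Since $M_t(z)$ is smooth in $(t,z)$, the family
$$
\varphi_{s,t}:=M_t\circ\psi_{s,t}\circ M_s^{-1},\qquad0\le s\le t\le1,
$$
will have the same two properties, with $\varphi_{0,1}=\phi$. It remains to make the
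choices so that it lies in~$\U_\tau$.

If $\tau\in\D$, we may assume that $\tau=0$. Choose rotations $M_t$ so that $\psi'(0)>0$,
and let $(\psi_{s,t})$ be the flow from Theorem~\ref{TH_classical}, with time rescaled
to $[0,1]$. It fixes~$0$, and it satisfies (L) because $|w|$ does not increase along
solutions and $|p(w,t)|\le(1+|w|)/(1-|w|)$.

If $\tau\in\T$, the automorphisms fixing $\tau$ correspond to the affine automorphisms of
a half-plane. They act transitively, and each lies in a one-parameter group of such maps.
So we can arrange that $M_1(0)=\phi(0)$. Then $\psi\in\U_0[\{\tau\}]$, and we let
$(\psi_{s,t})$ be a splitting of~$\psi$, which exists by the first case. We get
$\varphi_{s,t}'(\tau)=\big(M_1'(\tau)\psi'(\tau)\big)^{t-s}=\phi'(\tau)^{t-s}\le1$, so
$\varphi_{s,t}\in\U_\tau$.\qed

\begin{remark}
Theorem~\ref{TH_embed} remains true for infinite~$F$. Fix $\sigma_1\in F$ and choose a
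splitting of $\phi$ in $\U_\tau[F']$ for each finite $F'\subset F$ containing~$\sigma_1$.
These form a net, directed by inclusion, to which the limit argument above applies. Thus a
univalent self-map embeds in an evolution family that retains its Denjoy--Wolff point and
\emph{all} its boundary regular fixed points.
\end{remark}

\subsection{Proof of Theorem~\ref{TH_main}}
Define $\mathcal M_{\mathfrak S}$ as in Remark~\ref{RM_cone}. Herglotz vector fields form
a convex cone by Theorem~\ref{TH_dictionary}\,(1), and conditions (a) and (b) are
preserved by linear combinations with non-negative coefficients. So
$\mathcal M_{\mathfrak S}$ is a convex cone. Statements (i) and (iii) follow from parts
(2) and (4) of Theorem~\ref{TH_dictionary}, respectively.

To prove (ii), let $\phi\in\mathfrak S$. If $\phi=\id_\D$, take $G=0$. Otherwise let
$\eta$ be the Denjoy--Wolff point of~$\phi$. For either choice of $\mathfrak S$ we have
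$$
\phi\in\U_\eta\big[F\setminus\{\eta\}\big]\subset\mathfrak S,
$$
because a Denjoy--Wolff point on $\T$ is a boundary regular fixed point. By
Theorem~\ref{TH_embed}, $\phi=\varphi_{0,1}$ for an evolution family
$(\varphi_{s,t})\subset\mathfrak S$. By parts (3) and (4) of
Theorem~\ref{TH_dictionary}, this family equals $(\varphi^G_{s,t})$ for some
$G\in\mathcal M_{\mathfrak S}$.\qed

\end{document}
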